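\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\fs}{\mathfrak s}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Poisson spacing of Farey fractions with sifted denominators]{Poisson spacing of Farey fractions with prime and other sifted denominators}
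\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Farey fractions with prime denominators have independent, exponentially distributed gaps in the limit. The same holds for every set of denominators of density zero which fills a positive proportion of a sifted set, for instance an arbitrary dense subset of the primes, the sums of two squares, or the Chen primes. The proof combines the Poincar\'e section of Athreya and Cheung with the transference method of Green and Tao, and needs no asymptotic information about the set. We also solve the Erd\H{o}s--Sz\"usz--Tur\'an problem for these denominators, and show that the dilates of these sets modulo one have Poisson spacing in measure.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The local statistics of the Farey sequence are governed by the horocycle flow. The gap distribution of Hall \cite{Hall} and the $h$-spacing distributions of \cite{ABCZ} can be read off from the BCZ map \cite{BCZ}, which Athreya and Cheung \cite{AC} identified with the return map to a Poincar\'e section of that flow. By lifting the section to finite covers, Heersink \cite{He} obtained the limiting gap measure of the subsets of Farey fractions cut out by a finite index subgroup of $\mathrm{SL}(2,\Z)$. This includes all congruence conditions to a fixed modulus, some of which had been treated in \cite{BHS}. However, many of the most natural sets of denominators, beginning with the primes, have density zero and are not detected by any finite cover.

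In this paper we determine the spacing of Farey fractions for a large class of such sets. The answer is always Poisson, and it depends on nothing about the set except that it is as large, up to a constant, as an upper bound sieve allows.

Let $\FF(Q)$ be the set of reduced fractions $\frac aq\in[0,1]$ with $q\le Q$. Given sets $A_Q\subseteq\{1,\ldots,Q\}$ and an interval $I\subseteq[0,1]$ of positive length, put
\[\FF_A(Q)=\Big\{\frac aq\in\FF(Q):q\in A_Q\Big\},\qquad \FF_{I,A}(Q)=\FF_A(Q)\cap I.\]
For sets of density zero, the known results concern the pair correlation. Xiong and Zaharescu showed that it is Poissonian for prime denominators \cite{XZ08}, and for denominators coprime to an integer $d_Q$ of moderate growth with $\varphi(d_Q)/d_Q\to0$ \cite{XZ11}. As far as we know, the gap distribution has been open in both cases. For a single denominator $q$ with $\varphi(q)/q\to0$, the gaps are exponential by work of Hooley \cite{Ho}. On the other hand, Aggarwal, Ghosh, and Marklof \cite{AGM} found non-Poisson limits for the (unreduced) fractions with denominators in a short interval.

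For $X=\{x_0<\cdots<x_N\}\subseteq[0,1]$ and $h\in\N$, let $\pi_{X,h}$ be the empirical distribution of the vectors
\[\frac{N}{x_N-x_0}(x_{i+1}-x_i,\ldots,x_{i+h}-x_{i+h-1}),\qquad0\le i\le N-h.\]
A sequence $(X_Q)$ has \textit{Poisson spacing} if, for every $h$, the measures $\pi_{X_Q,h}$ converge weakly to the measure $\pi_h=e^{-u_1-\cdots-u_h}\,du$ on $[0,\infty)^h$. In particular, its limiting gap measure is then $e^{-u}\,du$.

We call $(A_Q)$ \textit{sieve-dense} if for every $\epsilon>0$ there are $\kappa\in\N$, $\theta\in(0,1)$, and $\delta>0$ with the following property. For all large $Q$ and every prime $p\le Q^\theta$ one can choose a set $\RR_p\subseteq\Z/p\Z$, which may depend on $Q$, of size $\omega(p)\le\min\{\kappa,p-1\}$, so that
\begin{enumerate}
\item[(S1)] all but at most $\epsilon\,\#A_Q$ elements $q\in A_Q$ satisfy $q\bmod p\notin\RR_p$ for every $p\le Q^\theta$;
\item[(S2)] $\#A_Q\ge\delta Q\prod_{p\le Q^\theta}(1-\omega(p)/p)$.
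\end{enumerate}
No regularity of any kind is assumed. Every set of positive lower density is sieve-dense, with $\RR_p=\emptyset$. Our main result is the following dichotomy.

\begin{theorem}\label{T1}
Let $(A_Q)$ be sieve-dense. Then $(\FF_A(Q))$ becomes equidistributed in $[0,1]$, and for every interval $I$ the following hold.
\begin{enumerate}
\item[(a)] If $\#A_Q/Q\to0$, then $(\FF_{I,A}(Q))$ has Poisson spacing.
\item[(b)] Along any subsequence on which $\#A_Q\gg Q$, the normalized gaps of $\FF_{I,A}(Q)$ are bounded away from zero.
\end{enumerate}
\end{theorem}

Density zero alone does not suffice in (a). If $A_Q$ consists of the multiples of a prime $\ell$ tending slowly to infinity, then there are $\asymp Q^2/\ell$ fractions and all gaps are at least $\ell/Q^2$.

\begin{corollary}\label{C1}
The sequence $(\FF_{I,A}(Q))$ has Poisson spacing when $A_Q$ consists of the elements up to $Q$ of any of the following sets:
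\begin{enumerate}
\item[(i)] the primes, or any set of primes of positive lower relative density;
\item[(ii)] the sums of two squares;
\item[(iii)] the primes of the form $x^2+y^2+1$;
\item[(iv)] the primes $p$ such that $p+2$ has at most two prime factors, each larger than $p^{1/10}$;
\item[(v)] the integers coprime to $d_Q$, where $\log d_Q\ll(\log Q)^2$ and $\varphi(d_Q)/d_Q\to0$.
\end{enumerate}
\end{corollary}

In (iv) there is no known asymptotic formula even for $\#A_Q$. The theorem would apply to the twin primes as soon as one knew that there are $\gg Q/(\log Q)^2$ of them up to $Q$.

Erd\H{o}s, Sz\"usz, and Tur\'an \cite{EST} asked for the limiting measure of the set of $\xi\in[0,1]$ such that $|q\xi-a|\le\alpha/q$ for some reduced $\frac aq$ with $n\le q\le cn$. The limit exists by Kesten and S\'os \cite{KS}, it was computed in \cite{XZ06} and \cite{Bo}, and it was extended in \cite{He} to the subsets considered there. For denominators of density zero, $\alpha$ must be divided by the density to obtain a nontrivial problem. Our second result solves this problem and gives the law of the number of solutions.

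\begin{theorem}\label{T2}
Let $(A_Q)$ be sieve-dense with $\Delta=Q/\#A_Q\to\infty$, and let $\alpha>0$, $c>1$. Let $n_Q(\xi)$ be the number of reduced fractions $\frac aq$ with $q\in A_Q$, $q\ge Q/c$, and $|q\xi-a|\le\alpha\Delta/q$. Then for every interval $I$ and every $j\ge0$,
\[|\{\xi\in I:n_Q(\xi)=j\}|=|I|\,e^{-\lambda_Q}\frac{\lambda_Q^j}{j!}+o(1),\qquad\text{where}\quad\lambda_Q=2\alpha\Delta\sum_{\substack{q\in A_Q\\q\ge Q/c}}\frac{\varphi(q)}{q^2}.\]
\end{theorem}

For the primes we have $\Delta\sim\log Q$ and $\lambda_Q\to2\alpha\log c$, which gives a closed formula.

\begin{corollary}\label{C2}
The measure of the set of $\xi\in I$ for which $|p\xi-a|\le\frac{\alpha\log p}{p}$ for some prime $p\in[n,cn]$ and some $a$ coprime to $p$ tends to $|I|(1-c^{-2\alpha})$ as $n\to\infty$.
\end{corollary}

The same proof gives an inhomogeneous version. For irrational $\xi$, let $\pi^\xi_{Q,h}$ be the empirical distribution of the vectors of $h$ consecutive gaps, multiplied by $\#A_Q$, between the points $n\xi\in\R/\Z$ with $n\in A_Q$.

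\begin{theorem}\label{T3}
Let $(A_Q)$ be sieve-dense with $\#A_Q/Q\to0$. For every $h$ and every bounded continuous $F$, the functions $\xi\mapsto\int F\,d\pi^\xi_{Q,h}$ converge in Lebesgue measure on $[0,1]$ to $\int F\,d\pi_h$.
\end{theorem}

Poisson spacing of dilates is known for lacunary sequences and almost all $\xi$ \cite{RZ}, and for certain rough numbers and badly approximable $\xi$ \cite{Hau}. Walker \cite{Wa} showed that for the primes the pair correlation fails to be Poissonian for almost every $\xi$. For the same reason, convergence in measure in Theorem \ref{T3} cannot be replaced by convergence almost everywhere (Remark \ref{R1}).

The usual route to a Poisson law, as in Gallagher's work \cite{Ga}, is to count each linear pattern in the set asymptotically and then average. Here the patterns are systems of binary linear forms with growing coefficients. For the set of all primes such counts are available from \cite{GT2} and Bienvenu's extension \cite{Bi}, but a general sieve-dense set need not obey any such formula. We therefore count no individual pattern. We show instead that the factorial moments, up to any order $k$, of the number of fractions in a random window are close to the moments of a bounded random variable $\Lambda$. The pair correlation then forces $\Lambda$ to be constant. The sieve weights, the dense model theorem, and the counting lemma that we use go back to Green and Tao \cite{GT1} and to Conlon, Fox, and Zhao \cite{CFZ1,CFZ2}. The new point is that a single dense model, with a bound that does not grow with the size of the sample, serves all $k$-element subsystems of an arbitrarily large random sample of forms. The variable $\Lambda$ then arises as in the finite de Finetti theorem \cite{DF}.

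In Section \ref{sec:2} we express the number of points in a window in the coordinates of \cite{AC}. Section \ref{sec:3} contains elementary facts about sieve-dense sets and verifies the examples. We construct the dense model in Section \ref{sec:4} and the variable $\Lambda$ in Section \ref{sec:5}. In Section \ref{sec:6} we prove that the number of points in a window is asymptotically Poisson. Theorem \ref{T1} is deduced in Section \ref{sec:7}, and Theorems \ref{T2} and \ref{T3} in Section \ref{sec:8}.

\section{The section of Athreya and Cheung and two counting functions}\label{sec:2}

We write $A=A_Q$, $[n]=\{1,\ldots,n\}$, and $(N)_j=N(N-1)\cdots(N-j+1)$. Let $\Delta=\Delta(Q)$ be any parameter with $\Delta\asymp Q/\#A$, and put
\[\rho=\Delta^{1/2},\qquad P=Q/\rho,\qquad\text{so that}\quad P^2\asymp Q\,\#A,\quad P/\rho\asymp\#A.\]
Fix a finite union $U\subseteq(0,1]\times\R$ of bounded rectangles with sides parallel to the axes, and let $U_t\subseteq\R$ be its fiber over $t$. For $\xi,\beta$ independent and uniform in $[0,1)$, define
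\begin{align*}
N_1&=\#\big\{(n,l)\in A\times\Z:(n,l)=1,\ \big(n/Q,\,P^2(l/n-\xi)\big)\in U\big\},\\
N_2&=\#\big\{(n,l)\in A\times\Z:\big(n/Q,\,(P/\rho)(l-n\xi+\beta)\big)\in U\big\}.
\end{align*}
Their means are bounded, and are equal to
\[\lambda_1=P^{-2}\sum_{n\in A}\varphi(n)|U_{n/Q}|,\qquad\lambda_2=\frac\rho P\sum_{n\in A}|U_{n/Q}|.\]
Sections \ref{sec:3}--\ref{sec:6} are devoted to the following result.

\begin{proposition}\label{P1}
If $(A_Q)$ is sieve-dense and $\Delta\to\infty$, then for $i=1,2$ the total variation distance between the law of $N_i$ and the Poisson law of mean $\lambda_i$ tends to $0$.
\end{proposition}

Let $\Omega=\{(b,b'):0<b,b'\le1,\ b+b'>1\}$ be the Farey triangle, and let
\[p_{b,b'}=\begin{pmatrix}b&b'\\0&b^{-1}\end{pmatrix},\qquad h_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix}.\]
By \cite{AC}, the lattices $p_{b,b'}\Z^2$ with $(b,b')\in\Omega$ form a Poincar\'e section for the flow $h_s$, with return time $1/(bb')$. We need only the discrete form of this statement, which we apply at order $P$ rather than $Q$. Let $\frac aq\le\xi<\frac{a'}{q'}$ be consecutive in $\FF(\lfloor P\rfloor)$, and set
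\[\bx=(q,q'),\qquad(b,b')=\bx/P,\qquad s=P^2\Big(\xi-\frac aq\Big),\qquad g=h_sp_{b,b'}.\]
Every primitive $\bx\in P\Omega$ occurs for exactly one gap. Hence the law of $(\bx,s)$ is $P^{-2}$ times the product of counting measure and $ds$, restricted to
\begin{equation}\label{e21}
\bx\text{ primitive},\qquad(b,b')\in\Omega,\qquad0\le s<1/(bb').
\end{equation}
As $\bv$ runs over $\Z^2$, so does $(n,l)=(v_1q+v_2q',v_1a+v_2a')$, and primitive vectors correspond. Since $a'q-aq'=1$, we have $g\bv=(n/P,P(l-n\xi))$.

The first counting function is thus determined by the \textit{data} $\bd=(\bx,s)$. In this case we put $x_0=y_0=0$ and
\[V(\bd)=\{\bv\text{ primitive}:g\bv\in\rho\widetilde U\},\qquad\widetilde U=\{(t,ty):(t,y)\in U\}.\]
For the second, let $(x_0/P,y_0)$ be the unique point of $g\Z^2+(0,P\beta)$ in the parallelogram $g[0,1)^2$. Then $x_0\in\Z$. Given $(\bx,s)$, the law of $(x_0,y_0)$ is $P^{-1}$ times the product of counting measure and $dy_0$, restricted to
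\begin{equation}\label{e22}
(x_0/P,y_0)\in g[0,1)^2.
\end{equation}
In this case the data are $\bd=(\bx,s,x_0,y_0)$, and we put
\[V(\bd)=\{\bv\in\Z^2:g\bv+(x_0/P,y_0)\in\rho U\}.\]
In both cases,
\begin{equation}\label{e23}
N_i=\sum_{\bv\in V(\bd)}1_A(x_0+\bv\cdot\bx).
\end{equation}
The set $V(\bd)$ typically has about $\Delta$ elements, and it is insensitive to changes of size $Q^{1/2}$ in $x_0$ and $\bx$. This will let us view \eqref{e23} as a sum over a fixed family of linear forms in two free variables.

\section{Sieve-dense sets}\label{sec:3}

Call $(A_Q)$ \textit{sifted} if (S1) and (S2) hold with $\epsilon=0$ for some $\kappa,\theta,\delta$. Implied constants may depend on these three numbers, on $U$, and on the constants in $\Delta\asymp Q/\#A$.

\begin{lemma}\label{L1}
If $(A_Q)$ is sifted, then for $Q^{3/4}\le X\le Q$, $d\le Q^{1/2}$, and $u\ge1$,
\begin{gather}
\Delta\asymp\prod_{p\le Q^\theta}\Big(1-\frac{\omega(p)}p\Big)^{-1}\ll(\log Q)^\kappa,\label{e31}\\
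\#\{q\in A:q\le X,\ d\mid q\}\ll\frac XQ\,d^{-2/3}\,\#A,\label{e32}\\
\sum_{q\in A}\ \sum_{p\mid q,\,p>u}\frac1p\ll(u^{-2/3}+Q^{-1/2})\,\#A.\label{e33}
\end{gather}
If $(A_Q)$ is sieve-dense and $T=\sum_{q\in A}\varphi(q)$, then $T\asymp Q\,\#A$ and $\#\FF_{I,A}(Q)\sim|I|T$ for every interval $I$.
\end{lemma}

\begin{proof}
Apply Brun's upper bound sieve \cite[Chapter 2]{HR} to $q/d$. It bounds the left side of \eqref{e32} by $O\big(\frac Xd\prod_{p\le Q^\theta,\,p\nmid d}(1-\omega(p)/p)\big)$. Together with (S2) and the bound $\prod_{p\mid d}(1-\omega(p)/p)^{-1}\ll d^{1/3}$, this gives \eqref{e31} and \eqref{e32}. Then \eqref{e33} follows, because $q$ has at most one prime factor above $Q^{1/2}$.

By \eqref{e32} and \eqref{e33}, at least half of the elements of a sifted set satisfy both $q\gg Q$ and $\varphi(q)\gg q$. A sieve-dense set has a sifted subset containing half of its elements, so $T\asymp Q\,\#A=Q^{2-o(1)}$. Finally, M\"obius inversion gives $\#\FF_{I,A}(Q)=|I|T+O(Q\log Q)$.
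\end{proof}

We next check that the sets in Corollary \ref{C1} are sieve-dense. Take $\theta=1/20$ in (i)--(iv). In (i), take $\RR_p=\{0\}$. In (iv), take $\RR_p=\{0,-2\}$; then (S2) is Chen's theorem \cite{Ch}, \cite[Chapter 11]{HR}. In both cases there are $O(Q^{1/2})$ exceptions to (S1).

In (ii), we have $\#A\asymp Q(\log Q)^{-1/2}$ by Landau's theorem. Take $\RR_p=\{0\}$ if $p\equiv3\bmod4$ and $p>u$, and $\RR_p=\emptyset$ otherwise. An exception is $p^2$ times a sum of two squares for some $p>u$, so the proportion of exceptions is $O(1/u)+o(1)$.

In (iii), we have $\#A\gg Q(\log Q)^{-3/2}$ by Iwaniec \cite{Iw}. Take $\RR_p=\{0,1\}$ if $p\equiv3\bmod4$ and $p>u$, and $\RR_p=\{0\}$ otherwise. An exception $q>Q^\theta$ has the form $m^2n+1$, with $m>u$ and $n$ free of primes $\equiv3\bmod4$. By Brun's sieve each $m\le Q^{1/4}$ accounts for $O(m^{-3/2}\#A)$ of these, and the larger $m$ account for $O(Q^{3/4})$ in all. In (ii) and (iii) it remains to choose $u$ large in terms of $\epsilon$.

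In (v), take $\RR_p=\{0\}$ for $p\mid d_Q$ and $\RR_p=\emptyset$ otherwise, with $\theta$ a small absolute constant. Only $O(\log Q)$ primes above $Q^\theta$ divide $d_Q$, so the fundamental lemma of the sieve gives (S2) and $\#A\asymp Q\varphi(d_Q)/d_Q$. All five sets have density zero, so Corollary \ref{C1} follows from Theorem \ref{T1}.

It suffices to prove Proposition \ref{P1} for sifted sets. Indeed, if we delete the exceptions in (S1) and keep $\Delta$ unchanged, then $\lambda_i$ decreases by $O(\epsilon)$, with a constant independent of $\kappa,\theta,\delta$. So $N_i$ changes with probability $O(\epsilon)$. Until the end of Section \ref{sec:6} we therefore assume that $(A_Q)$ is sifted and $\Delta\to\infty$. We put
\[w=\tfrac1{10}\log\Delta,\qquad W=\prod_{p\le w}p,\qquad G=\prod_{w<p\le Q^\theta}\Big(1-\frac{\omega(p)}p\Big).\]
Thus $w\to\infty$, $w\ll\log\log Q$, and $W\le\Delta^{1/5}$.

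\section{A dense model along progressions}\label{sec:4}

In this section and the next, $k\ge3$ is fixed and implied constants may depend on it. Let $t=k2^{k-1}$ and $R=Q^{\min\{\theta,1/(20t)\}}$. For $D\in\N$, let
\[\PP_D=\{p:w<p\le R,\ p\nmid D\},\qquad G_D=\prod_{p\in\PP_D}\Big(1-\frac{\omega(p)}p\Big).\]
All estimates in this section are uniform in $D$.

\subsection{The majorant}
We adapt the smoothed Goldston--Y{\i}ld{\i}r{\i}m weights of \cite{GT2,CFZ2} to a general sieve.

\begin{lemma}\label{L2}
There is a constant $C_0=C_0(k,\kappa,\theta)$ such that for every $D$ there is $\nu:\Z\to[0,\infty)$ with $1_A\le C_0G_D\nu$ and the following property. Let $j\le t$ and $m\le2k$. Let $\psi_1,\ldots,\psi_j:\Z^m\to\Z$ be affine forms whose linear parts are nonzero and pairwise non-proportional modulo each $p\in\PP_D$. If $X\ge Q^{1/4}$ and $\KK\subseteq[-X,X]^m$ is convex, then
\[\sum_{y\in\KK\cap\Z^m}\prod_{i=1}^j\nu(\psi_i(y))=\#(\KK\cap\Z^m)+O(X^m/w),\]
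uniformly in the coefficients of the forms.
\end{lemma}

\begin{proof}
Fix a smooth real function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$. Let $d(n)$ be the product of the $p\in\PP_D$ with $n\bmod p\in\RR_p$, and put
\[\sigma(n)=\Big(\sum_{d\mid d(n)}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2.\]
Then $\sigma=1$ on $A$. Expanding $\prod_i\sigma(\psi_i(y))$ gives at most $R^{2t}$ terms, indexed by $(d_i,d_i')_{i\le j}$. Each imposes on $y$ a condition that is periodic with period at most $R^{2t}$. By the Chinese remainder theorem its density is $\prod_{p\in\PP_D}\alpha_p(S_p)$. Here $S_p=\{i:p\mid d_id_i'\}$, and $\alpha_p(S)$ is the proportion of $y\bmod p$ with $\psi_i(y)\in\RR_p$ for all $i\in S$. The hypothesis gives $\alpha_p(\{i\})=\omega(p)/p$, and $\alpha_p(S)\le\kappa^2/p^2$ if $\#S\ge2$. Replacing each count by the density times $\#(\KK\cap\Z^m)$ costs $O(R^{4t}X^{m-1})=O(X^mQ^{-1/20})$ in total.

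Write $e^x\chi(x)=\int\phi(u)e^{-iux}\,du$, with $\phi$ a Schwartz function, and set
\[\tau_p(u,u')=1-\big(1-p^{-(1+iu)/\log R}\big)\big(1-p^{-(1+iu')/\log R}\big).\]
The weighted sum of the densities is the integral, against $\prod_i\phi(u_i)\phi(u_i')$, of
\[\prod_{p\in\PP_D}\sum_{S\subseteq[j]}\alpha_p(S)\prod_{i\in S}\big(-\tau_p(u_i,u_i')\big)=\big(1+O(1/w)\big)\prod_{i=1}^jF(u_i,u_i'),\]
where $F(u,u')=\prod_{p\in\PP_D}(1-\omega(p)\tau_p(u,u')/p)$. This holds because the factors at $p$ on the two sides have ratio $1+O(p^{-2})$. Now $|1-\tau_p|\ll\min\{1,(1+|u|)\log p/\log R\}$, so Mertens' estimates give
\[|F(u,u')|\le G_D\exp\Big(2\kappa\sum_{p\le R}\frac{|1-\tau_p|}p\Big)\ll G_D(2+|u|)^{O(\kappa)}.\]
The number $\gamma=\iint\phi(u)\phi(u')F(u,u')\,du\,du'$ is the mean value of the periodic function $\sigma$. Hence $0\le\gamma\le C_0G_D$ for a suitable $C_0\ge1$. Since $G_D\gg(\log Q)^{-\kappa}$, we have shown that
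\[\sum_{y\in\KK\cap\Z^m}\prod_{i=1}^j\sigma(\psi_i(y))=\gamma^j\,\#(\KK\cap\Z^m)+O(G_D^jX^m/w),\]
and likewise for every subsystem of the forms. The function $\nu=1+(\sigma-\gamma)/(C_0G_D)$ is at least $\sigma/(C_0G_D)$, and expanding the product gives the stated estimate.
\end{proof}

\subsection{The dense model}
For a real function $\phi$ on a product $Y_1\times\cdots\times Y_r$ of finite sets, the \textit{cut norm} is
\[\|\phi\|_\square=\sup\Big|\E_y\,\phi(y)\prod_{l=1}^ru_l(y)\Big|,\]
where each $u_l$ takes values in $[0,1]$ and does not depend on $y_l$. Allowing complex $u_l$ with $|u_l|\le1$ increases the supremum by a factor of at most $4^r$. From now on $r=k-1\ge2$, and the cut norm of a function $\phi$ on a cyclic group means that of $\phi(y_1+\cdots+y_r)$. We quote the dense model theorem in the form given in \cite[Section 5]{CFZ2}, and the counting lemma \cite[Theorem 2.17]{CFZ1} in the case of a simplex.

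\begin{thmA}
For every $\epsilon>0$ there is $\epsilon'>0$ such that the following holds. If $0\le f\le\nu$ are functions on $\Z/N\Z$ and $\|\nu-1\|_\square\le\epsilon'$, then there is $\tilde f:\Z/N\Z\to[0,1]$ with $\|f-\tilde f\|_\square\le\epsilon$.
\end{thmA}

\begin{thmB}
For each $Q$, let $Y_1,\ldots,Y_k$ be finite sets. For $i\in[k]$, let $f_i,\tilde f_i,\nu_i$ be functions on $\prod_{l\ne i}Y_l$ with $0\le f_i\le\nu_i$, $0\le\tilde f_i\le1$, and $\|f_i-\tilde f_i\|_\square=o(1)$. Suppose that every subproduct of
\[\prod_{i=1}^k\ \prod_{\varepsilon\in\{0,1\}^{[k]\setminus\{i\}}}\nu_i\big((y_l^{(\varepsilon_l)})_{l\ne i}\big)\]
has average $1+o(1)$ over $y^{(0)},y^{(1)}\in\prod_lY_l$. Then $\E_y\prod_if_i=\E_y\prod_i\tilde f_i+o(1)$.
\end{thmB}

Let $f=1_A/(C_0G_D)$, so that $f\le\nu$, and let $H=\lceil Q^{1/4}\rceil$.

\begin{lemma}\label{L3}
For every $D$ there is $\tilde f:\Z\to[0,1]$ such that the function
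\[y\longmapsto(f-\tilde f)\big(n+WD(y_1+\cdots+y_r)\big)\]
on $[H]^r$ has cut norm $o(1)$, uniformly in $n\in\Z$ and in $D$.
\end{lemma}

\begin{proof}
We treat each residue class modulo $WD$ separately. Identify it with $\Z$ by $j\mapsto n_0+WDj$, and regard $f$ and $\nu$ as functions of $j$. The functions $\eta_i(j)=\max\{0,1-|j/H-i|\}$, $i\in\Z$, sum to $1$, and $\eta_i$ vanishes outside $J_i=((i-1)H,(i+1)H)$. Let $H'=(r+4)H$. Define $H'$-periodic functions $f_i,\nu_i$ which agree with $f,\nu$ on $J_i$ and equal $0,1$, respectively, outside $J_i+H'\Z$. Repeated use of the Cauchy--Schwarz inequality gives
\[\|\nu_i-1\|_\square^{2^r}\le\E_{j,h_1,\ldots,h_r\in\Z/H'\Z}\prod_{\varepsilon\in\{0,1\}^r}(\nu_i-1)(j+\varepsilon\cdot h).\]
Since $H'\ge4H$, a cube contained in $J_i$ modulo $H'$ lifts uniquely to a cube in $J_i$. The right side is therefore $H'^{-r-1}$ times a sum over the integer points of a convex set of diameter $O(H)$. The forms $n_0+WD(j+\varepsilon\cdot h)$ satisfy the hypothesis of Lemma \ref{L2}, so the right side is $O(1/w)$. Theorem A gives $H'$-periodic functions $\tilde f_i$ with values in $[0,1]$ and $\|f_i-\tilde f_i\|_\square=o(1)$. Put $\tilde f=\sum_i\eta_i\tilde f_i$. Then $0\le\tilde f\le1$ and
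\[f-\tilde f=\sum_i\eta_i(f_i-\tilde f_i).\]

Fix $j_0$. The values $j_0+y_1+\cdots+y_r$ with $y\in[H]^r$ meet only $O(1)$ of the $J_i$, and for these $i$ the function $\eta_i$ agrees on those values with its $H'$-periodization. By the positivity of the Fej\'er kernel, the Fourier coefficients of this periodization have absolute values summing to $1$. A character of $y_1+\cdots+y_r$ is a product of functions of one variable each. As $r\ge2$, these factors and the cutoffs $1_{[H]}(y_l)$ can be absorbed into the test functions $u_l$. The cut norm in question is thus $\ll(H'/H)^r\sup_i\|f_i-\tilde f_i\|_\square=o(1)$.
\end{proof}

\section{Factorial moments for a family of linear forms}\label{sec:5}

Let $\bz$ be uniform in $[Z]^2$, where $Z=\lfloor Q^{1/2}\rfloor$. We first show that one dense model serves for all small subsystems of a large system of forms. It is essential that $C_0$ does not depend on the size $L$ of that system.

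\begin{lemma}\label{L4}
Fix $L\ge k$. Let $\bc_1,\ldots,\bc_L\in\Z^2$ be pairwise non-proportional vectors of length $(\log Q)^{O(1)}$, and put $D_{il}=\det(\bc_i,\bc_l)$ and $D=\prod_{i<l}|D_{il}|$. Let $f,\tilde f$ be as in Lemma \ref{L3}, and let $\psi_i(\bz)=b_i+W\bc_i\cdot\bz$ with $b_i\in\Z$. Then for every $S\subseteq[L]$ with $\#S\le k$,
\[\E_{\bz}\prod_{i\in S}f(\psi_i(\bz))=\E_{\bz}\prod_{i\in S}\tilde f(\psi_i(\bz))+o(1),\]
uniformly in the $\bc_i$ and $b_i$.
\end{lemma}

\begin{proof}
We may assume that $S\subseteq[k]$. Let $\bc_l^\perp$ be the vector with $\bc\cdot\bc_l^\perp=\det(\bc,\bc_l)$ for all $\bc$, and let $Y=DH=Q^{1/4+o(1)}$. Replace $\bz$ by $\bz+\sum_{l\le k}y_l\bc_l^\perp$, with $y$ uniform in $[Y]^k$. Since $f\le Q^{o(1)}$, this changes each side by at most $Q^{o(1)}Y/Z=o(1)$. Now fix $\bz$. The $i$th form has become
\[\psi_i(\bz)+W\sum_{l\in[k]\setminus\{i\}}D_{il}y_l,\]
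which does not involve $y_i$. For $i\in S$, let $f_i,\tilde f_i,\nu_i$ be the compositions of $f,\tilde f,\nu$ with this form. For $i\in[k]\setminus S$, let all three equal $1$.

We verify the hypotheses of Theorem B. There are at most $t$ forms in the doubled variables $y_l^{(0)},y_l^{(1)}$. They involve pairwise different sets of variables, and their nonzero coefficients are units modulo each $p\in\PP_D$. So Lemma \ref{L2} gives the condition on the $\nu_i$. To bound $\|f_i-\tilde f_i\|_\square$, partition the range $[Y]$ of each $y_l$ into progressions of length $H$ and difference $D/|D_{il}|$, reversing their order if $D_{il}<0$. On each product of such progressions, $f_i-\tilde f_i$ has the form in Lemma \ref{L3}. Hence $\|f_i-\tilde f_i\|_\square=o(1)$. All the estimates are uniform in $\bz$, so we may apply Theorem B and average over $\bz$.
\end{proof}

\begin{proposition}\label{P2}
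Suppose that $M\to\infty$ and $M\ll1/G$. Let $\CC\subseteq\Z^2$ consist of $M$ pairwise non-proportional vectors of length $(\log Q)^{O(1)}$, and suppose that
\begin{equation}\label{e51}
\#\{\bc'\in\CC\setminus\{\bc\}:e\mid\det(\bc,\bc')\}\le w^{1/4}M/e\qquad(\bc\in\CC,\ e\in\N).
\end{equation}
For $\CC_0\subseteq\CC$ and integers $b_{\bc}$, let $N^*=\sum_{\bc\in\CC_0}1_A(b_{\bc}+W\bc\cdot\bz)$. Then there is a random variable $\Lambda$, with $0\le\Lambda\ll1$, such that
\[\E(N^*)_j=\E\Lambda^j+o(1)\qquad(1\le j\le k).\]
Both estimates are uniform in $\CC$, $\CC_0$, and the $b_{\bc}$.
\end{proposition}

\begin{proof}
Fix $L\ge k$. Draw $\bc_1,\ldots,\bc_L$ from $\CC$ uniformly without replacement, independently of $\bz$, and use the notation of Lemma \ref{L4} with $b_i=b_{\bc_i}$. We choose $\tilde f$ as a function of $D$ alone. Put $\fs(n)=\prod_{p\mid n,\,p>w}(1-\kappa/p)^{-1}$. Since $\log R\gg\log Q$, we have $G_D\ll\fs(D)G$.

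We claim that for fixed $j$ and $L$,
\begin{equation}\label{e52}
\E\,\fs(D)^j=1+o(1).
\end{equation}
By H\"older's inequality the left side is at most $\E\,\fs(D_{12})^{j'}$, where $j'=j\binom L2$. For large $Q$ we have $(1-\kappa/p)^{-j'}\le1+p^{-1/2}$ whenever $p>w$, and so $\fs(n)^{j'}\le1+\sum_{e\mid n,\,e>w}e^{-1/2}$. By \eqref{e51}, the expectation is at most $1+2w^{1/4}\sum_{e>w}e^{-3/2}=1+O(w^{-1/4})$. As $\fs\ge1$, this proves \eqref{e52}.

Now define
\[X_i=MC_0G_D\,1_{\CC_0}(\bc_i)\,\tilde f(\psi_i(\bz)),\qquad\Lambda_0=\frac1L\sum_{i=1}^LX_i.\]
The $X_i$ are exchangeable, and $0\le X_i\le C_1\fs(D)$ with $C_1$ independent of $L$. By Lemma \ref{L4} and \eqref{e52},
\[\E(N^*)_j=(M)_j\,\E\prod_{i=1}^j1_{\CC_0}(\bc_i)1_A(\psi_i(\bz))=\E(X_1\cdots X_j)+o(1).\]
In the expansion of $\Lambda_0^j$, a proportion $O(1/L)$ of the terms have a repeated index. Exchangeability and \eqref{e52} therefore give
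\[\E(X_1\cdots X_j)=\E\Lambda_0^j+O(1/L)+o(1),\]
with an implied constant independent of $L$. Let $\Lambda=\min\{\Lambda_0,2C_1\}$. Then $\Lambda\ne\Lambda_0$ only if $\fs(D)>2$, so
\[0\le\E(\Lambda_0^j-\Lambda^j)\le2C_1^j\,\E(\fs(D)^j-1)=o(1).\]
The proposition follows on letting $L$ tend to infinity sufficiently slowly.
\end{proof}

\section{The convergence of $N_1$ and $N_2$ to the Poisson law}\label{sec:6}

\subsection{Perturbing the data}
Let $K=\log w$ and $B=\lfloor K^2\rho\rfloor$. Call the data $\bd$ \textit{tame} if $b,b'\ge1/K$. The two gaps of $\FF(\lfloor P\rfloor)$ adjacent to a fraction with denominator $q<P/K$ have length $O(1/(qP))$. Hence $\bd$ is tame with probability $1-O(1/K)$. For tame data the entries of $g$ and $g^{-1}$ are $O(K)$, so that $V(\bd)\subseteq[-B,B]^2$ for large $Q$.

Let $\bz$ be uniform in $[Z]^2$ and independent of $\bd$. We define perturbed data $\bd^{\bz}$ as follows. For $N_1$, replace $\bx$ by $\bx+W\bz$. For $N_2$, replace $x_0$ by $x_0+Wz_1$ and $\bx$ by $\bx+Wz_2(1,2B+1)$. The real coordinates are unchanged. Then $b_{\bv}=x_0+\bv\cdot\bx$ is replaced by $b_{\bv}+W\bc_{\bv}\cdot\bz$, where
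\[\bc_{\bv}=\bv\quad\text{for }N_1,\qquad\bc_{\bv}=(1,\,v_1+(2B+1)v_2)\quad\text{for }N_2.\]
Put $N_i^*=0$ if $\bd$ is not tame, and otherwise
\[N_i^*=\sum_{\bv\in V(\bd)}1_A(b_{\bv}+W\bc_{\bv}\cdot\bz).\]

\begin{lemma}\label{L5}
The total variation distance between the laws of $N_i$ and $N_i^*$ tends to $0$.
\end{lemma}

\begin{proof}
By \eqref{e23}, it is enough to prove two statements, uniformly for each fixed $\bz$: the laws of $\bd$ and $\bd^{\bz}$ are at distance $o(1)$, and $V(\bd)=V(\bd^{\bz})$ with probability $1-o(1)$.

Restrict the law of $\bd$, described by \eqref{e21} and \eqref{e22}, to tame data. Then relax the primitivity of $\bx$ to the condition $(q,q',W)=1$. This adds a mass of at most $K^{O(1)}\sum_{p>w}p^{-2}=o(1)$. The new condition is preserved by the perturbation, which moves $\bx/P$ and $x_0/P$ by $Q^{-1/2+o(1)}$. So the relaxed measure and its translate differ only within that distance of the boundary of the region given by the inequalities in \eqref{e21}, \eqref{e22}, and $b,b'\ge1/K$. The mass there is $Q^{-1/2+o(1)}$. This proves the first statement.

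If $\bd$ is tame, then $V(\bd)$ and $V(\bd^{\bz})$ both lie in $[-B,B]^2$. For $\bv$ in this square, the perturbation moves $g\bv+(x_0/P,y_0)$ by less than $Q^{-1/4}$. If the two sets differ, then some such point lies within $Q^{-1/4}$ of the boundary of $\rho\widetilde U$ (for $N_1$, with $\bv\ne0$) or of $\rho U$ (for $N_2$). These points have the form $(n/P,P(l-n\xi))$ or $(n/P,P(l-n\xi+\beta))$, respectively. In the first case the points with $n=0$, $l\ne0$ are too far away. For every other $n$, the points on the vertical line through $n/P$ have mean density $1/P$ with respect to length. The neighborhood of the boundary is covered by $O(1)$ convex sets of area $O(\rho Q^{-1/4})$ and diameter $O(\rho)$. The expected number of points in it is thus $O(\rho Q^{-1/4}+\rho/P)=o(1)$.
\end{proof}

\begin{lemma}\label{L6}
For each $k\ge3$ there are random variables $\Lambda$, nonnegative and bounded independently of $Q$, such that $\E(N_i^*)_j=\E\Lambda^j+o(1)$ for $1\le j\le k$.
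\end{lemma}

\begin{proof}
We apply Proposition \ref{P2} conditionally on each tame $\bd$, and take $\Lambda=0$ for the other data. A vector $\bv$ contributes to $N_i^*$ only if $b_{\bv}\bmod p\notin\RR_p$ for all $p\le w$. Let $\CC_0$ be the set of $\bc_{\bv}$ for such $\bv\in V(\bd)$; note that $\bv\mapsto\bc_{\bv}$ is injective on $[-B,B]^2$. Since $\bx$ is primitive, these $\bv$ lie in $W^2G_0$ residue classes modulo $W$, where $G_0=\prod_{p\le w}(1-\omega(p)/p)\gg K^{-\kappa}$. The lattice $Wg\Z^2$ has covolume $W^2$ and a fundamental domain of diameter $O(WK)=o(\rho)$. Hence each class contains $O(\rho^2/W^2)$ elements of $V(\bd)$. So $\#\CC_0\le M:=\lceil C\Delta G_0\rceil$ for a constant $C$. We have $M\gg\Delta K^{-\kappa}\to\infty$, and $M\ll1/G$ by \eqref{e31}.

For $N_1$, the set $\CC_0$ contains no pair $\pm\bv$, because $\bv\cdot\bx>0$ on $V(\bd)$. Let $\CC_1\supseteq\CC_0$ consist of one vector from each pair of opposite primitive vectors in $[-B,B]^2$. For $N_2$, let $\CC_1=\{(1,m):m\in\Z,\ |m|\le2B(B+1)\}$. In both cases the vectors of $\CC_1$ are pairwise non-proportional and of length $(\log Q)^{O(1)}$. There are $\gg B^2\gg K^4\Delta$ of them, so we can choose $\CC$ with $\CC_0\subseteq\CC\subseteq\CC_1$ and $\#\CC=M$.

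It remains to check \eqref{e51}. Since $B^2\ll K^{4+\kappa}M$ and $K=\log w$, it suffices to bound its left side by $O(B^2/e)$. For $N_2$ this is clear. For $N_1$, let $m=\|\bc\|_\infty$. Then $\det(\bc,\bc')$ is a nonzero multiple of $e$ of size at most $2Bm$. As $\bc$ is primitive, each value is taken by at most $3B/m$ vectors $\bc'$ in the square. This gives the bound $12B^2/e$.
\end{proof}

\subsection{The second moment}
For prime denominators, the first case of the next lemma is essentially the pair correlation estimate of \cite{XZ08}.

\begin{lemma}\label{L7}
For $i=1,2$, we have $\E(N_i)_2\le\lambda_i^2+o(1)$.
\end{lemma}

\begin{proof}
For large $Q$, each $n\in A$ contributes at most $1$ to $N_i$. If $n\ne n'$, then $n\xi-\beta$ and $n'\xi-\beta$ are independent modulo $1$. This settles the case $i=2$.

For $i=1$, fix distinct $n,n'\in A$ and let $d=(n,n')$. Let $\Phi(y)=|U_{n/Q}\cap(U_{n'/Q}+y)|$. This function has bounded support and bounded variation, uniformly in $n,n'$, and its integral is $|U_{n/Q}||U_{n'/Q}|$. The pair $n,n'$ contributes
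\begin{equation}\label{e61}
P^{-2}\sum_{(l,l')}\Phi\Big(P^2\Big(\frac ln-\frac{l'}{n'}\Big)\Big)
\end{equation}
to $\E(N_1)_2$, where $(l,l')$ runs over $\Z^2/\Z(n,n')$ subject to $(l,n)=(l',n')=1$. Write $ln'-l'n=dh$. Then $h\ne0$, the argument of $\Phi$ is $P^2dh/(nn')$, and each $h$ arises from at most $d$ classes $(l,l')$. It follows that \eqref{e61} is always $\ll nn'/P^4\ll(\#A)^{-2}$.

Fix $u\ge2$. By \eqref{e32}, the number of pairs with $d>u$ is $O(u^{-1/3}(\#A)^2+Q^{3/2})$, so these pairs contribute $O(u^{-1/3})+o(1)$ in total. If $d\le u$, we increase \eqref{e61} by requiring only that $(l,n)$ and $(l',n')$ have no prime factor up to $u$, and by allowing $h=0$. The number of classes with a given $h$ is then a periodic function of $h$, with period $\prod_{p\le u}p$. Its mean is $d\,\varphi_u(n)\varphi_u(n')/(nn')$, where $\varphi_u(n)=n\prod_{p\mid n,\,p\le u}(1-1/p)$. Comparing the sum over each residue class of $h$ with an integral, we find that \eqref{e61} is at most
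\[P^{-4}\varphi_u(n)\varphi_u(n')|U_{n/Q}||U_{n'/Q}|+O_u(P^{-2}).\]
The error terms sum to $O_u((\#A)^2/P^2)=O_u(1/\Delta)=o(1)$. Finally, \eqref{e33} gives
\[P^{-2}\sum_{n\in A}(\varphi_u(n)-\varphi(n))\ll u^{-2/3}+Q^{-1/2}.\]
Thus $\E(N_1)_2\le\lambda_1^2+O(u^{-1/3})+o(1)$, and $u$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
By Lemma \ref{L6}, every moment of $N_i^*$ is bounded in $Q$. So every subsequence has a further subsequence along which $\lambda_i\to\lambda$, and $N_i^*$ converges in law and with all moments to some variable $N_\infty$. It suffices to show that $N_\infty$ is Poisson with mean $\lambda$.

By Lemma \ref{L5}, $N_i$ also converges in law to $N_\infty$. By Lemma \ref{L7} the $N_i$ are bounded in $L^2$, so $\E N_\infty=\lambda$. The same lemma and Fatou's lemma give $\E(N_\infty)_2\le\lambda^2$. Now fix $k\ge3$, and let $\Lambda_\infty$ be a limit in law of the bounded variables $\Lambda$ of Lemma \ref{L6}. Then $\E(N_\infty)_j=\E\Lambda_\infty^j$ for $j\le k$. The cases $j=1,2$ show that $\Lambda_\infty$ has mean $\lambda$ and variance zero. Hence $\E(N_\infty)_j=\lambda^j$ for $j\le k$. Since $k$ is arbitrary and the Poisson law is determined by its moments, the proof is complete.\qed

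\section{Proof of Theorem \ref{T1}}\label{sec:7}

The equidistribution statement is part of Lemma \ref{L1}. It implies that the normalizing factor $N/(x_N-x_0)$ for $\FF_{I,A}(Q)$ is asymptotic to $T\asymp Q\,\#A$. All gaps are at least $Q^{-2}$, so (b) follows.

For (a) we must pass from $[0,1]$ to $I$. We use the standard fact that an ergodic measure dominates no other invariant probability measure. Consider point processes on $\R\times[m]$, with the vague topology and with $\R$ acting by translation. Let $\Pi$ be the law of $m$ independent homogeneous Poisson processes with given intensities. It is ergodic for this action.

\begin{lemma}\label{L8}
Let $\Xi_Q$ be point processes on $\R\times[m]$. Suppose that, for every finite union $J$ of bounded intervals, the law and the mean of $\Xi_Q(J)$ converge to their values under $\Pi$. Let $E_Q$ be events of probability at least $\delta_0>0$. Suppose that for each $y\in\R$ the laws of $\Xi_Q$ and of its translate by $y$, both conditioned on $E_Q$, are at total variation distance $o(1)$. Then, conditioned on $E_Q$, the processes $\Xi_Q$ converge in law to $\Pi$, and the variables $\Xi_Q(J)$ are uniformly integrable.
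\end{lemma}

\begin{proof}
By Kallenberg's criterion \cite[Proposition 16.17]{Ka}, convergence of the means and of the probabilities of $\Xi_Q(J)=0$ implies convergence in law to the simple process $\Pi$. The conditioned laws are therefore tight, and any limit point $\Pi'$ is translation invariant and satisfies $\Pi'\le\Pi/\delta_0$. Its density with respect to $\Pi$ is invariant, hence constant, and so $\Pi'=\Pi$. Nonnegative variables that converge in law together with their means are uniformly integrable, and this property survives conditioning on $E_Q$.
\end{proof}

Take $\Delta=Q^2/T$, which is allowed by Lemma \ref{L1}, so that $P^2=T$. Let $\Xi_Q$ consist of the points $T(\frac aq-\xi)$, where $\frac aq$ runs over all reduced fractions with $q\in A$. We apply Lemma \ref{L8} with $m=1$, intensity $1$, and $E_Q=\{\xi\in I\}$. Its first hypothesis is Proposition \ref{P1} for $U=(0,1]\times J$. The second holds because translating $\Xi_Q$ by $y$ amounts to shifting $\xi$ by $y/T=o(1)$.

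Let $F$ be continuous and compactly supported on $[0,\infty)^h$. For a configuration $\Xi$, let $\Psi(\Xi)$ be the sum, over the points of $\Xi$ in $[0,1)$, of the value of $F$ at the $h$ gaps following that point. Then $\Psi$ is continuous $\Pi$-almost everywhere, $|\Psi(\Xi)|\le\|F\|_\infty\Xi([0,1))$, and $\int\Psi\,d\Pi=\int F\,d\pi_h$. Lemma \ref{L8} gives
\[\frac1{|I|}\int_I\Psi(\Xi_Q)\,d\xi\longrightarrow\int F\,d\pi_h.\]
Each fraction is counted in $\Psi(\Xi_Q)$ for an interval of $\xi$ of length $1/T$, and only $O(\Delta)=o(T)$ fractions lie within $O(1/T)$ of the endpoints of $I$. So if $\FF_{I,A}(Q)=\{x_0<\cdots<x_N\}$, the left side equals
\[\frac1{|I|T}\sum_{i=0}^{N-h}F\big(T(x_{i+1}-x_i),\ldots,T(x_{i+h}-x_{i+h-1})\big)+o(1).\]
Since $N\sim|I|T$ and $x_N-x_0\to|I|$, the measures $\pi_{\FF_{I,A}(Q),h}$ converge vaguely to $\pi_h$. The limit is a probability measure, so the convergence is weak. This proves (a).\qed

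\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{sec:8}

In this section $\Delta=Q/\#A$. We begin with Theorem \ref{T2}. The fractions counted by $n_Q(\xi)$ are those for which $(q/Q,P^2(\frac aq-\xi))$ lies in the region
\[U^*=\{(t,y):1/c\le t\le1,\ |y|\le\alpha/t^2\}.\]
Partition $[1/c,1]$ into $m$ intervals $I_1,\ldots,I_m$ of equal length. There are sets $U^-\subseteq U^*\subseteq U^+$, each a union of rectangles over the $I_i$, whose fibers differ in length by $O(1/m)$. Pass to a subsequence along which the bounded quantities $P^{-2}\sum_{q\in A,\,q/Q\in I_i}\varphi(q)$ converge, say to $\sigma_i$. Let $\Xi_Q$ consist of the points $(P^2(\frac aq-\xi),i)$, where $\frac aq$ is reduced, $q\in A$, and $q/Q\in I_i$.

By Proposition \ref{P1}, Lemma \ref{L8} applies with intensities $\sigma_1,\ldots,\sigma_m$ and $E_Q=\{\xi\in I\}$. For $\xi$ uniform in $I$, the counts associated with $U^-$ and $U^+$ are thus asymptotically Poisson, with means $\lambda_Q+O(1/m)+o(1)$. The distribution function of $n_Q(\xi)$ lies between theirs. Since $m$ is arbitrary and every subsequence has a further subsequence of the above kind, Theorem \ref{T2} follows. For Corollary \ref{C2}, take $Q=\lfloor cn\rfloor$. We have $\log p\sim\Delta$ uniformly for $n\le p\le cn$, so the corollary follows from the case $j=0$ and monotonicity in $\alpha$ and $c$.\qed

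\medskip
For Theorem \ref{T3}, let $\Xi_Q$ consist of the points $(\#A)(n\xi-l-\beta)$, with $n\in A$ and $l\in\Z$. Proposition \ref{P1} for $N_2$, with $U=(0,1]\times(-J)$, gives the first hypothesis of Lemma \ref{L8} with intensity $1$. Translating $\Xi_Q$ amounts to shifting $\beta$ modulo $1$, so the second hypothesis holds for all events that depend only on $\xi$. With $F$ and $\Psi$ as in Section \ref{sec:7}, and $\xi$ irrational,
\[\int_0^1\Psi(\Xi_Q)\,d\beta=\int F\,d\pi^\xi_{Q,h}.\]
Suppose that this does not converge in measure to $\int F\,d\pi_h$. After replacing $F$ by $-F$ if necessary, there is $\epsilon>0$ such that, along a subsequence, it exceeds $\int F\,d\pi_h+\epsilon$ on sets $E_Q$ of measure at least $\epsilon$. But Lemma \ref{L8} shows that its average over $E_Q$ tends to $\int F\,d\pi_h$, a contradiction. This proves the theorem for compactly supported $F$. Since all the measures involved are probability measures, it follows for bounded continuous $F$.\qed

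\begin{remark}\label{R1}
When $A_Q$ is the set of primes up to $Q$, the measures $\pi^\xi_{Q,1}$ fail to converge to $\pi_1$ for almost every $\xi$. The argument is essentially that of Walker \cite{Wa}. By Khintchine's theorem, almost every $\xi$ satisfies $|\xi-\frac aq|<(100q^2\log q)^{-1}$ for infinitely many $\frac aq$. Let $Q$ be the $2q$th prime, so that $Q\le3q\log q$ for large $q$. Each of the $2q$ points $p\xi$ is then within $3/(100q)$ of a multiple of $1/q$. Hence at least half of the normalized gaps are at most $0.12$, whereas $1-e^{-0.12}<\frac12$.
\end{remark}

\end{document}
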